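\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Int}{Int}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Deflecting toric probes by moving discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give one short proof of the three theorems of Abreu, Borman and McDuff on displacing Lagrangian toric fibers by extended probes, in all dimensions and for orbifolds. We show that a probe can be continued along a family of discs in reduced surfaces, provided that the discs have the right areas. This follows from Stokes' theorem and an explicit shift of one angle. Symmetric extended probes then come from rotating a spherical cap, and flags come from sliding a disc into a slit annulus. For flags we obtain a more general statement, whose hypothesis involves only two chords of the moment polytope.
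\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}

\subsection{Introduction}

Let $(M^{2n},\omega)$ be a symplectic manifold or orbifold, not necessarily compact. We call a compact subset \emph{displaceable} if the flow of a compactly supported time-dependent Hamiltonian carries it off itself. When $M$ is toric, with moment map $\Phi$ and moment polytope $\De$, every interior point $u$ of $\De$ gives a Lagrangian torus $L_u=\Phi^{-1}(u)$. One would like to read off from $\De$ which of these tori are displaceable.

Obstructions come from Floer theory; see for instance \cite{EP,FOOO,Wo}. The basic construction is McDuff's method of probes \cite{Mc}. A probe is a segment that enters $\De$ in a direction integrally transverse to a facet, and the fibers over its first half are displaceable. Abreu, Borman and McDuff \cite{ABM} discovered that a probe $P$ can often be lengthened by deflecting it at a second probe $Q$. This let them settle the question for Hirzebruch surfaces, and for an open dense set of fibers in resolutions of the weighted projective plane $\mathbb{P}(1,3,5)$. These applications follow by affine geometry from their three main theorems, one for each kind of deflection. Our purpose is to prove those theorems more simply.

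\subsection{Main results}

\subsubsection{The theorems}
We prove the following, where references to \cite{ABM} use the numbering of its arXiv version.
\begin{itemize}
\item[(a)] Theorem~\ref{t:sym}, on deflection by a \textbf{symmetric probe}. This is \cite[Theorem 2.2.6]{ABM}.
\item[(b)] Theorem~\ref{t:flag}, on extended probes with \textbf{flags}, parallel or not. This comprises \cite[Theorems 3.1.2 and 5.2.3]{ABM}.
\item[(c)] Theorem~\ref{t:chord}, a criterion in terms of two \textbf{chords} of $\De$, of which (b) is a special case.
\end{itemize}

\subsubsection{The method}
Through the point at distance $t$ along $P$, draw the line parallel to $Q$. Symplectic reduction along this line gives a surface, in which the fiber over our point appears as the boundary of a round disc. The area $r(t)$ of this disc is an affine function of $t$. Proposition~\ref{p:main} says that roundness is irrelevant: if we move the discs smoothly, keeping their areas $r(t)$ and keeping their boundaries over $\De$, then the tori above the boundaries still behave like the fibers along a probe. To prove (a) we turn the disc upside down on a sphere. To prove (c) we slide it off the origin of a plane.

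\subsubsection{Relation to earlier work}
The only earlier proof of (a) and (b) that we know is the original one \cite[\S6]{ABM}. We keep its goal, which goes back to \cite{Mc}: a coisotropic copy of the product of a disc with $\T^{n-1}$. In \cite{ABM} this is assembled, for each kind of extended probe, from two embeddings and a Hamiltonian diffeomorphism of $M$ that makes them match. In case (a) the diffeomorphism comes from a $U(2)$-action on a presentation of a local model as a quotient of $\C^N$. In case (b) it comes from an area preserving map of a disc, adapted to a nested family of curves by Moser's method. In both cases it must then be cut off near $Q$.

None of these ingredients is needed here. One formula, \eqref{e:iota}, gives the embedding in all cases. It uses a single curve in each reduced surface, so the curves need not be nested, and their areas can be adjusted by scalar multiplication. From symplectic geometry we assume only the standard coordinates on a toric orbifold, recalled in \S\ref{ss:aa}. In particular we reprove McDuff's lemma.

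Several of the ideas have precedents. Lifting curves from a reduced surface is used in \cite{CS}, and probes are interpreted by reduction in \cite{AM}. Turning over the reduced sphere of $Q$ underlies the $U(2)$-action in \cite{ABM}, and Brendel \cite{Br} used it to find Hamiltonian isotopies between fibers over $Q$ itself. Putting a disc into an annulus is the idea behind the flags of \cite{ABM}. Compensating for a motion in one factor by a shift in another is familiar from symplectic folding \cite{LM}. Finally, the spread construction of Brendel and Kaufmann \cite{BK}, introduced to study visible Lagrangians, lifts a level-dependent family of Hamiltonian diffeomorphisms of reduced spaces. Proposition~\ref{p:main} may be viewed as an elementary counterpart for curves.

\subsubsection{Organization of the paper}
Sections~\ref{s:sym} and~\ref{s:flag} give the definitions and statements, with an example each. The displacement results are proved in Section~\ref{s:proofs}.

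%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symmetric extended probes}\label{s:sym}

\subsection{Moment polytopes and probes}

Let $\T=\ft/\ft_\Z$ be an $n$-torus and let $(M^{2n},\omega,\T,\Phi)$ be a toric symplectic orbifold. As in \cite{ABM}, the moment map is proper as a map to a convex open subset of $\ft^*$, so that $\De=\Phi(M)$ is convex, though possibly unbounded or not closed. A facet $F$ of $\De$ is defined by an affine function
$$
\la_F(x)=\ip{\eta_F,x}+\kappa_F
$$
that is nonnegative on $\De$. The conormal $\eta_F\in\ft_\Z$ includes the orbifold label of $F$ as a factor. The \emph{affine length} of a segment $[x,x+tv]$, with $v$ primitive and integral, is $|t|$. We call $u\in\Int\De$ displaceable if $L_u$ is.

\begin{defn}
A \textbf{probe} $P$ of length $\ell_P>0$ is a segment
$$
p(t)=b_P+t\,v_P,\qquad 0\le t\le \ell_P,
$$
in $\De$, where $b_P$ is an interior point of a facet $F_P$, and $v_P$ is an integral vector with $\ip{\eta_{F_P},v_P}=1$. We abbreviate $\eta_{F_P},\la_{F_P}$ to $\eta_P,\la_P$, and define $p(t)$ by the same formula for all $t\in\R$.
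\end{defn}

Thus $F_P$ has label $1$, and $p(t)$ lies at affine distance $\la_P(p(t))=t$ from $F_P$. By convexity $p(t)\in\Int\De$ for $0<t<\ell_P$.

\begin{lem}[McDuff \cite{Mc}]\label{l:probe}
If $P$ is a probe and $0<a<\ell_P/2$, then $p(a)$ is displaceable.
\end{lem}

\subsection{Deflection by a symmetric probe}

A probe $Q$ is \textbf{symmetric} if it ends at an interior point of a facet $F_Q'$ with $\ip{\eta_{F_Q'},v_Q}=-1$. Write $\la_Q'=\la_{F'_Q}$. The affine reflection
$$
A_Q(x)=x+\bigl(\la_Q'(x)-\la_Q(x)\bigr)v_Q
$$
then reverses $Q$, preserves each line parallel to $Q$, and interchanges $\la_Q$ and $\la'_Q$.

\begin{defn}
Suppose that the probe $P$ ends in the interior of the symmetric probe $Q$. Let $\ell\ge\ell_P$ be such that the segment
$$
P'=\{A_Q(p(t)):\ell_P\le t\le \ell\}
$$
lies in $\De$. Then $P\cup Q\cup P'$ is a \textbf{symmetric extended probe} of length $\ell$.
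\end{defn}

\begin{thm}\label{t:sym}
Let $P\cup Q\cup P'$ be a symmetric extended probe of length $\ell$, and let $0<a<\ell/2$.
\begin{itemize}
\item If $a<\ell_P$, the point $p(a)\in P$ is displaceable.
\item If $a>\ell_P$, the point $A_Q(p(a))\in P'$ is displaceable.
\end{itemize}
\end{thm}

\subsection{Hirzebruch surfaces}

To illustrate both cases we recall the computation of \cite[\S2.3]{ABM}. For an integer $m\ge3$ and $\kappa>m$, let
$$
\De=\{x_1\ge0,\ \ 0\le x_2\le2,\ \ x_1+mx_2\le\kappa+m\}.
$$
The horizontal chord at height $b$ has length $W=\kappa+m(1-b)$, and Lemma~\ref{l:probe} displaces all its interior points other than the midpoint $u$. The symmetric probe $Q$ from $(\frac{\kappa-m}2,2)$ in direction $(1,-1)$ passes to the left of $u$, and $A_Q(x)=(x_1+2x_2-2,\,2-x_2)$.

If $b>1$, send $P$ leftward from the slant edge at height $b$. Then $u\in P$, with $a=W/2$ and $\ell=W+2(b-1)$. If $b<1$, send $P$ rightward from the vertical edge at height $2-b$. Then $u\in P'$, with $a=W/2-2(1-b)$ and $\ell=W-2(1-b)$. In both cases $a<\ell/2$, so every interior point except $(\kappa/2,1)$ is displaceable.

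%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extended probes with flags}\label{s:flag}

\subsection{Flags and the displacement theorem}

For any probe $P$ that ends on a probe $Q$, put
\begin{equation}\label{e:r}
r(t)=\la_Q(p(t)),\qquad c=r'(t)=\ip{\eta_Q,v_P}.
\end{equation}

\begin{defn}\label{d:flag}
Let $x_\cF$ and $x'_\cF=x_\cF+d\,v_Q$ be points of $Q$, where $d>0$. Suppose that $\mu\in[0,1]$ and $\ell_\cF\ge0$ are such that
$$
e_\cF=x_\cF+\ell_\cF\bigl(v_P-(1+\mu)c\,v_Q\bigr),\qquad
e'_\cF=x'_\cF+\ell_\cF\bigl(v_P-\mu c\,v_Q\bigr)
$$
lie in $\De$. The convex hull $\cF$ of these four points is a \textbf{flag}, and $P\cup Q\cup\cF$ is an \textbf{extended probe with flag} of length $\ell=\ell_P+\ell_\cF$. It is \textbf{parallel} if $c=0$.
\end{defn}

\begin{thm}\label{t:flag}
Let $P\cup Q\cup\cF$ be an extended probe with flag, of length $\ell$. Assume that
\begin{equation}\label{e:flag}
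r(\ell_P)<d,\qquad\text{and}\qquad r(t)>0\ \text{ for }\ \ell_P\le t\le\ell .
\end{equation}
Then $p(a)$ is displaceable whenever $0<a<\min(\ell_P,\ell/2)$.
\end{thm}

In the notation of \cite{ABM}, where $x_{PQ}=p(\ell_P)$, the two conditions \eqref{e:flag} read
$$
d_{\rm aff}(x_{PQ},F_Q)<d_{\rm aff}(x_\cF,x'_\cF),\qquad \ell(\cF)<d_{v_P}(x_{PQ},F_Q).
$$
In the parallel case $r$ is a positive constant, so the second condition is automatic.

\subsection{A criterion in terms of chords}

The shape of the flag will play no role. Let $|I_t|\in[0,\infty]$ be the affine length of the chord
$$
I_t=\De\cap\bigl(p(t)+\R v_Q\bigr).
$$

\begin{thm}\label{t:chord}
Let $P$ be a probe that ends on a probe $Q$, and let $\ell\ge\ell_P$. If
\begin{equation}\label{e:chord}
0<r(t)<|I_t|\qquad\text{for }t=\ell_P\text{ and for }t=\ell,
\end{equation}
then $p(a)$ is displaceable whenever $0<a<\min(\ell_P,\ell/2)$.
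\end{thm}

This implies Theorem~\ref{t:flag}. Indeed $I_{\ell_P}$ contains $x_\cF$ and $x'_\cF$, while $I_\ell$ contains $e_\cF$ and $e'_\cF=e_\cF+(d+c\,\ell_\cF)v_Q$. So \eqref{e:flag} gives
$$
0<r(\ell_P)<d\le|I_{\ell_P}|,\qquad
0<r(\ell)=r(\ell_P)+c\,\ell_\cF<d+c\,\ell_\cF\le |I_\ell|.
$$

\subsection{A caution about labelling}

Definition~\ref{d:flag} makes explicit that $x_\cF$ is nearer to $F_Q$ than $x'_\cF$ is. This is the convention of the proof in \cite[\S6.4]{ABM}, and it cannot be dropped. Take $\De=[0,2]\times[0,10]$, let $P$ run from $(0,5)$ to $(\frac32,5)$, and let $Q$ run from $(0,\frac{13}2)$ to $(2,\frac92)$. Label the ends of $Q$ in the wrong order, so that $x'_\cF=b_Q$. With $\mu=\ell_\cF=1$ the remaining hypotheses hold and $\ell=\frac52$. But $p(1)$ corresponds to the product of the equators in $S^2\times S^2$, which is nondisplaceable.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
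\section{Proofs of the displacement theorems}\label{s:proofs}

Write points of $\C$ as $z=\sqrt h\,e^{2\pi i\phi}$ with $\phi\in\R/\Z$, and use the area form $\omega_0=dh\wedge d\phi$. Then $B(b)=\{|z|^2<b\}$ has area $b$, for $0<b\le\infty$. A \emph{disc} in a surface is a smooth embedding of $\bD=\{|z|\le1\}$, usually denoted by its image. The \emph{round disc} of area $a$ is $\sqrt a\,\bD$, parametrized by $z\mapsto\sqrt a\,z$.

We first isolate what is used about a probe in McDuff's argument (\S\ref{ss:ord}). We then obtain the same structure from a family of discs (\S\ref{ss:discs}), and finally supply the discs for each theorem (\S\ref{ss:psym} and \S\ref{ss:pflag}).

\subsection{Action-angle coordinates}\label{ss:aa}

By the classification of toric orbifolds \cite{De,LT,KL}, the space $M$ is obtained from $\De\times\T$, with $\omega=\sum dx_j\wedge d\vt_j$ and $\Phi(x,\vt)=x$, by symplectic cutting along the facets. We need only the following charts.

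Let $F$ be a facet and $v$ an integral vector with $\ip{\eta_F,v}=1$. Let $K_v\subset\T$ be the subtorus whose Lie algebra $\fk_v$ annihilates $v$. Each $\vt\in\T$ can be written uniquely as $\phi\,\eta_F+\theta$, with $\phi=\ip{\vt,v}\in\R/\Z$ and $\theta\in K_v$. The coordinates
\begin{equation}\label{e:chart}
z=\sqrt{\la_F(x)}\,e^{2\pi i\phi},\qquad y=x\bmod \R v,\qquad \theta
\end{equation}
identify the part of $M$ over $\Int\De\cup\Int F$ with an open subset of $\C\times\fk_v^*\times K_v$. In this chart $\omega=\omega_0+\sum dy_j\wedge d\theta_j$, and $K_v$ acts by translating $\theta$.

\subsection{Ordinary probes}\label{ss:ord}

\begin{lem}\label{l:slide}
Let $E\subset B(b)$ be a disc of area $a$. There is a smooth family of discs $E_s\subset B(b)$, $0\le s\le1$, all of area $a$, such that $E_0$ is the round disc and $E_1$ has image $E$.
\end{lem}

\begin{proof}
Take a round disc $E'\subset B(b)$ whose interior contains $E$. The region between $\partial E'$ and $\partial E$ is an annulus. Pushing $\partial E'$ across it gives discs $E'_s$ that run from $E'$ to $E$ and satisfy $E\subset E'_s\subset E'$. Their areas $a_s$ are at least $a$, so the discs $E_s=\sqrt{a/a_s}\;E'_s$ stay in $E'$.
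\end{proof}

\begin{lem}\label{l:tube}
Let $P$ be a probe, and let $\iota$ be an embedding of $(0,\ell)\times\T$ into the smooth part of $M\smallsetminus\Phi^{-1}(b_P)$ such that
\begin{equation}\label{e:tube}
\iota^*\omega=dt\wedge\ip{d\vt,v_P},\qquad\text{and}\qquad \iota(t,\vt)=(p(t),\vt)\ \text{ for small }t.
\end{equation}
Then the torus $\iota(\{a\}\times\T)$ is displaceable for $0<a<\ell/2$.
\end{lem}

\begin{proof}
Write $\vt=\phi\,\eta_P+\theta$ with $\theta\in K_{v_P}$, and put $z=\sqrt t\,e^{2\pi i\phi}$. For small $t$, the map $\iota$ is given in the chart \eqref{e:chart} for $(F_P,v_P)$ by $(z,\theta)\mapsto(z,\mathrm{const},\theta)$. So it extends over $z=0$ to an injective immersion
$$
\psi\colon B(\ell)\times K_{v_P}\to M,\qquad \psi^*\omega=\omega_0 .
$$
The slit annulus $\{a<h<\ell,\ 0<\phi<1\}$ is a rectangle of area $\ell-a>a$, so it contains a disc $E$ of area $a$. With $E_s$ as in Lemma~\ref{l:slide}, the embedded Lagrangian tori $L^s=\psi(\partial E_s\times K_{v_P})$ run from $\iota(\{a\}\times\T)$ to a torus disjoint from it.

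This isotopy is exact. Indeed, contracting $\omega$ with its velocity gives a $1$-form on $L^s$ that is pulled back from $\partial E_s$, and whose integral over $\partial E_s$ is the derivative of the area of $E_s$, namely zero. Extend primitives of these forms, smoothly in $s$, to functions on $M$ supported near $L^s$. Along $L^s$ their Hamiltonian vector fields differ from the velocity by vectors tangent to $L^s$, so their flow takes $L^0$ to $L^1$.
\end{proof}

Taking $\ell=\ell_P$ and $\iota(t,\vt)=(p(t),\vt)$ for all $t$ proves Lemma~\ref{l:probe}.

\subsection{Probes from families of discs}\label{ss:discs}

Let $P$ end on $Q$, assume that $v_P\ne\pm v_Q$, and put $K=K_{v_Q}$. We work in the toric manifold $N$ obtained by discarding all facets except those that serve to deflect $P$.
\begin{itemize}
\item For Theorem~\ref{t:chord}, $N=\C\times\fk_{v_Q}^*\times K$ lies over the half-space $\{\la_Q\ge0\}$. Put $\De^\circ=\Int\De\cup\Int F_Q$.
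\item For Theorem~\ref{t:sym}, $N$ lies over $\{\la_Q\ge0,\ \la'_Q\ge0,\ \la_Q+\la'_Q>0\}$, and is covered by the two charts \eqref{e:chart} for $(F_Q,v_Q)$ and $(F'_Q,-v_Q)$. Put $\De^\circ=\Int\De\cup\Int F_Q\cup\Int F'_Q$.
\end{itemize}
In both cases $K$ acts freely on $N$, and the part of $N$ over $\De^\circ$ is an open set that is common to $N$ and $M$.

Let $\Sigma_t$ be the quotient by $K$ of the part of $N$ over the line $p(t)+\R v_Q$. This surface has polar coordinates $h=\la_Q(x)$ and $\phi=\ip{\vt,v_Q}$, and its reduced area form is $dh\wedge d\phi$. Let $\Sigma^\circ_t\subset\Sigma_t$ be the part over $\De^\circ$. The union of the $\Sigma_t^\circ$ is open in the union of the $\Sigma_t$. With $r$ as in \eqref{e:r}, the fiber $L_{p(t)}$ is the preimage of the circle $\{h=r(t)\}$.

\begin{prop}\label{p:main}
Let $D_t\subset\Sigma_t$, $0<t<\ell$, be a smooth family of discs such that
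\begin{itemize}
\item[(i)] $D_t$ has area $r(t)$;
\item[(ii)] $\partial D_t\subset\Sigma^\circ_t$;
\item[(iii)] for small $t$, $D_t$ is the round disc $\{h\le r(t)\}$.
\end{itemize}
Then, for $0<a<\ell/2$, the preimage of $\partial D_a$ is displaceable in $M$.
\end{prop}

\begin{proof}
Since $N\to N/K$ is a principal bundle, the family lifts to a smooth map $f\colon(0,\ell)\times\bD\to N$ whose $\theta$-coordinate vanishes for small $t$. By (ii), the boundary values $\sigma(t,\phi)=f(t,e^{2\pi i\phi})$ lie in $M$. By (iii), $\sigma(t,\phi)=(p(t),\phi\,\eta_Q)$ for small $t$.

Write $\sigma^*\omega=g(t,\phi)\,dt\wedge d\phi$. Stokes' theorem for $f^*\omega$ on $[t_0,t_1]\times\bD$, together with (i), gives
$$
\int_{t_0}^{t_1}\!\!\int_0^1 g\,d\phi\,dt=r(t_1)-r(t_0),\qquad\text{so}\qquad \int_0^1g(t,\phi)\,d\phi=c .
$$
Hence
$$
k(t,\phi)=\int_0^\phi\bigl(c-g(t,\tau)\bigr)\,d\tau
$$
is periodic in $\phi$. For small $t$ we have $g=c$, and so $k=0$. Because $v_P\ne\pm v_Q$, there is $\xi\in\fk_{v_Q}$ with $\ip{\xi,v_P}=1$. For $\vt=\phi\,\eta_Q+\theta$ with $\theta\in K$, define
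\begin{equation}\label{e:iota}
\iota(t,\vt)=\bigl(\theta+k(t,\phi)\,\xi\bigr)\cdot\sigma(t,\phi)\ \in M,
\end{equation}
where the dot denotes the action of $K$.

In the charts of $N$, this action translates the $K$-coordinate, and the conjugate coordinate of $\sigma(t,\phi)$ is $y=b_P+tv_P\bmod\R v_Q$. Therefore
\begin{align*}
\iota^*\omega&=\sigma^*\omega+dt\wedge\ip{d\theta+\xi\,dk,\ v_P}\\
&=dt\wedge\bigl(g\,d\phi+\ip{d\theta,v_P}+(c-g)\,d\phi\bigr)
=dt\wedge\ip{d\vt,v_P}.
\end{align*}
Thus \eqref{e:tube} holds. We can recover $t$ from $\iota(t,\vt)$ as $\ip{\xi,\Phi-b_P}$, then $\phi$ by projecting to the embedded circle $\partial D_t$, and then $\theta$ because $K$ acts freely. So $\iota$ is an embedding that misses $\Phi^{-1}(b_P)$. Finally $\iota(\{a\}\times\T)$ is the preimage of $\partial D_a$, and Lemma~\ref{l:tube} applies.
\end{proof}

Both theorems follow from Lemma~\ref{l:probe} when $\ell=\ell_P$, so from now on $\ell>\ell_P$. Given $0<\delta<\min(\ell_P,|a-\ell_P|)$, we fix a smooth function $s(t)\in[0,1]$ that is $0$ for $t\le\ell_P-\delta$ and is $1$ for $t\ge\ell_P-\delta/2$.

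\subsection{Proving Theorem~\ref{t:sym}: Rotating a cap}\label{ss:psym}

If $v_P=\pm v_Q$, then $b_P$ is an end of $Q$, and both $p$ and $A_Q\circ p$ trace out probes of length $\ell$ inside $Q$. Lemma~\ref{l:probe} then applies. So assume that $v_P\neq\pm v_Q$.

Put $w(t)=(\la_Q+\la'_Q)(p(t))$. For each $t\in(0,\ell)$, either $p(t)$ or $A_Q(p(t))$ lies in $\Int\De$, so $0<r(t)<w(t)$. The map
$$
(h,\phi)\longmapsto\frac1{w}\Bigl(2\sqrt{h(w-h)}\;e^{2\pi i\phi},\ 2h-w\Bigr)\in\C\times\R,\qquad w=w(t),
$$
identifies $\Sigma_t$ with the unit sphere. It is smooth, also in $t$, in both charts of $N$, and by Archimedes' theorem it multiplies areas by a constant. Since $Q\subset\De^\circ$, we have $\Sigma_t^\circ=\Sigma_t$ for $t=\ell_P$. By compactness of the sphere, the same holds for $|t-\ell_P|\le\delta$ if $\delta$ is small.

Let $D_t$ be the cap $\{h\le r(t)\}$, rotated through the angle $\pi s(t)$ about a fixed horizontal axis. Conditions (i) and (iii) of Proposition~\ref{p:main} are clear. For $t\le\ell_P-\delta$, the circle $\partial D_t$ lies over $p(t)$. For $t\ge\ell_P$, it is $\{h=w(t)-r(t)\}$ and lies over $A_Q(p(t))$. In between, $\Sigma^\circ_t=\Sigma_t$. So (ii) holds too. The preimage of $\partial D_a$ is $L_{p(a)}$ if $a<\ell_P$, and is $L_{A_Q(p(a))}$ if $a>\ell_P$. \qed

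\subsection{Proving Theorem~\ref{t:chord}: Sliding a disc}\label{ss:pflag}

If $v_P=\pm v_Q$, then every $I_t$ is the chord that starts at $b_Q$, and \eqref{e:chord} says that $p(\ell)$ lies on it. So $P$ extends to a probe of length $\ell$, and Lemma~\ref{l:probe} applies. Otherwise we use Proposition~\ref{p:main}, with $\Sigma_t=\C$ and $\Sigma^\circ_{\ell_P}=B(|I_{\ell_P}|)$.

\smallskip
\emph{The discs for $t\ge\ell_P$.} By \eqref{e:chord}, for some $\eps>0$ the relative interior of $I_t$ contains a closed segment of length $(1+\eps)r(t)$ when $t=\ell_P$ and when $t=\ell$. The first of these segments lies in $\Int\De$. Taking convex combinations, we find such a segment in $I_t\cap\Int\De$ for every $t\in[\ell_P,\ell)$. In other words, for each such $t$ there is $m>0$ with
\begin{equation}\label{e:ann}
\bigl\{\,m\,r(t)\le h\le(m+1+\eps)\,r(t)\,\bigr\}\subset\Sigma^\circ_t .
\end{equation}
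This condition is open in $(t,m)$ and convex in $m$. A partition of unity therefore gives a smooth solution $m(t)$ that is constant near $t=\ell_P$.

Fix a disc of area $1$ in the rectangle $(0,1+\eps)\times(0,1)$. Let $\Gamma_m\subset\C$ be its image under the area preserving map $(h,\phi)\mapsto\sqrt{h+m}\;e^{2\pi i\phi}$, and put
$$
D_t=\sqrt{r(t)}\;\Gamma_{m(t)},\qquad \ell_P\le t<\ell .
$$
Multiplication by $\sqrt{r(t)}$ multiplies both $h$ and areas by $r(t)$. So $D_t$ has area $r(t)$ and lies in the annulus \eqref{e:ann}.

\smallskip
\emph{The discs for $t\le\ell_P$.} Lemma~\ref{l:slide} gives discs $E_s$ of area $1$ in $B\bigl(|I_{\ell_P}|/r(\ell_P)\bigr)$ that run from $\bD$ to $\Gamma_{m(\ell_P)}$. Parametrize the $\Gamma_m$ so as to agree with $E_1$. For all $s$ we have $\sqrt{r(t)}\,E_s\subset\Sigma^\circ_t$ when $t=\ell_P$. By compactness, the same holds for $|t-\ell_P|\le\delta$ if $\delta$ is small. Put
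$$
D_t=\sqrt{r(t)}\;E_{s(t)},\qquad 0<t\le\ell_P .
$$

Near $t=\ell_P$ both definitions read $D_t=\sqrt{r(t)}\,\Gamma_{m(\ell_P)}$, so the family is smooth. For $t\le\ell_P-\delta$, and in particular for $t=a$, the disc $D_t$ is round and its boundary lies over $p(t)\in\Int\De$. Hence (i)--(iii) hold, and Proposition~\ref{p:main} displaces $L_{p(a)}$. This proves Theorem~\ref{t:chord}, and with it Theorem~\ref{t:flag}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
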